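\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H^2}
\newcommand{\cR}{\mathcal R}
\newcommand{\bR}{\overline{\mathcal R}}
\newcommand{\cM}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\bf Ergodicity and dense orbits for type-preserving representations of punctured sphere groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang conjectured that the mapping class group of a punctured surface acts ergodically on the non-Teichm\"uller components of the space of type-preserving $PSL(2,\R)$-characters, and proved this for the four-punctured sphere. We prove it for the sphere with any number $n\geqslant5$ of punctures, on every component except those of relative Euler class $\pm(n-3)$ in which exactly one puncture has sign $\mp$. We also prove two stronger statements on these components: every faithful representation has a dense orbit, and every invariant Radon measure carried by faithful representations is a multiple of the Goldman measure. The proof drives a peripheral holonomy towards the identity, where any finite family of arcs from that puncture becomes short at once.
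\end{abstract}

\section{Introduction}

For a closed oriented surface of genus $g\geqslant 2,$ the components of the $PSL(2,\R)$-character space are labelled by the Euler class $e$ \cite{G88}. The mapping class group acts properly on the two Teichm\"uller components, and Goldman \cite{G06} conjectured that it acts ergodically on the others for the symplectic measure of \cite{G84}. March\'e and Wolff \cite{MW} treated genus two. In higher genus they reduced the conjecture to a question of Bowditch \cite{Bo}: must a non-Fuchsian representation send some simple closed curve to a non-hyperbolic element? Lin \cite{Lin} and Wan \cite{Wan} recently obtained ergodicity in this way for $g\geqslant3$ and $|e|\leqslant g-1.$

Bowditch posed his question for a surface $\Sigma_{g,n}$ with $n$ punctures and for \emph{type-preserving} representations, those whose peripheral holonomies are parabolic. Such a representation has a relative Euler class $e.$ Each puncture also has a \emph{sign}, recording which of the two parabolic conjugacy classes contains its holonomy. The components of the representation space were determined in terms of these invariants by Ryu and Yang \cite{RY}. For $\Sigma_{0,4},$ Yang \cite{Y} answered Bowditch's question negatively, proved that the action is nevertheless ergodic on every non-Teichm\"uller component, and conjectured ergodicity for all $\Sigma_{g,n}.$ Ryu \cite{Ry} found counterexamples to Bowditch's question on other punctured surfaces. For $g\geqslant2,$ Joshi and Ryu \cite{JR} showed that a positive answer to the question implies ergodicity on a large class of components.

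In genus zero there are no non-separating curves, on which the argument of March\'e and Wolff rests. Apart from four-holed spheres, the results we know of concern the compact components of Deroin and Tholozan \cite{DT} with elliptic peripheral holonomy. There Maret \cite{Ma} proved ergodicity, and orbit closures and invariant measures were studied in \cite{BFM,BM}.

This paper treats all punctured spheres. Write $\cM(\Sigma_{0,n})$ for the space of conjugacy classes of non-elementary type-preserving representations, and $Mod(\Sigma_{0,n})$ for the pure mapping class group. Let $p_+$ and $p_-$ be the numbers of positive and negative punctures. We call a component \emph{exceptional} if
\begin{equation}\label{exc}
p_-\leqslant1\text{ and }e=p_+-2,\qquad\text{or}\qquad p_+\leqslant1\text{ and }e=2-p_-.
\end{equation}
These are the two Teichm\"uller components, and the components of Euler class $\pm(n-3)$ with a single puncture of sign $\mp.$ For $n=4$ the latter are the ones that contain Yang's counterexamples.

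\begin{theorem}\label{main1}
Let $n\geqslant5.$ Then $Mod(\Sigma_{0,n})$ acts ergodically on every non-exceptional component of $\cM(\Sigma_{0,n}).$
\end{theorem}

This is a consequence of a statement about individual orbits and arbitrary invariant measures. Call a representation \emph{regular} if no simple closed curve is sent to a non-trivial element of finite order, and no simple arc joins two distinct punctures whose holonomies, transported along the arc, have the same fixed point. Faithful representations are regular, and so is almost every representation (Lemma \ref{full}).

\begin{theorem}\label{main2}
Let $n\geqslant5$ and let $\mathcal C$ be a non-exceptional component of $\cM(\Sigma_{0,n}).$
\begin{enumerate}[(1)]
\item The $Mod(\Sigma_{0,n})$-orbit of every regular point of $\mathcal C$ is dense in $\mathcal C.$
\item Every invariant Radon measure on $\mathcal C$ that is carried by the regular points is a multiple of the Goldman measure.
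\end{enumerate}
\end{theorem}

Some regularity is needed, since representations into $PSL(2,\mathbb Z)$ have closed discrete orbits. Part (1) is an analogue, for a non-compact group, of the theorem of Previte and Xia \cite{PX} for $SU(2).$ It also answers Bowditch's question for regular representations.

\begin{corollary}\label{cor}
Let $n\geqslant 5.$ A regular representation in a non-exceptional component sends some simple closed curve enclosing two punctures to an elliptic element.
\end{corollary}

We make no claim about the exceptional components that are not Teichm\"uller components, or about surfaces of positive genus.

Our method is the following. A parabolic element is a transvection, given by a vector in $\R^2,$ and the $\lambda$-length of an arc in the sense of Penner and Kashaev \cite{P,K} is the determinant of the vectors at its ends. We enlarge the representation space by allowing vectors to vanish. Near a point where one vector vanishes, any finite family of arcs from that puncture is short. If the other ends of these arcs have the same sign, the curves surrounding them are elliptic, and their twist flows act transitively. Passing from Dehn twists to twist flows is the method of Goldman and Xia \cite{GX} and of \cite{MW}.

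The main work is to reach such a point, and for this we minimize the size of a generating system over a closed invariant set. Either some $\lambda$-length vanishes, or the minimizer is the holonomy of a hyperbolic metric with one branch point. In the second case we push the branch point into a cusp. Branched metrics are also central in \cite{Lin,Wan}, but our construction of them is elementary and does not use those papers. The same argument shows that there is only one open orbit of the twist flows in each component, so we do not need the classification of components.

Section \ref{S2} sets up vectors, arcs and flows. Section \ref{S3} studies shortest generating systems, and Section \ref{S4} treats representations whose punctures all have the same sign. Section \ref{S5} describes the dynamics near a vanishing arc. The theorems are proved in Section \ref{S6}.

\section{Vectors, arcs and twist flows}\label{S2}

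Let $\Sigma=\Sigma_{0,n}$ with $n\geqslant3,$ and let $G=PSL(2,\R).$ In this paper an \emph{arc} is a simple arc joining two distinct punctures.

\subsection{Vectors}

For $v\in\R^2$ put $\tau_v(u)=u+\det(v,u)v.$ A parabolic element of $G$ equals $\tau_v$ or $\tau_v^{-1}$ for a vector $v\neq0,$ unique up to sign, and it fixes $[v]\in\R P^1=\partial\Hy.$ We orient $\Hy$ so that the cusps of an oriented hyperbolic surface have holonomy of the form $\tau_v.$ These are the positive punctures.

A \emph{system} consists of $n$ paths from the base point to the punctures, disjoint except at the base point and listed in cyclic order. The punctures may occur in any order. Given a type-preserving representation, a system determines holonomies $c_i=\tau_{v_i}^{\epsilon_i}$ with $c_1\cdots c_n=1$ in $G.$ Cyclic shifts and the Hurwitz moves $(v_i,v_{i+1})\mapsto(c_iv_{i+1},v_i)$ take systems to systems. In particular, one generator can be moved while all other vectors stay unchanged:
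\begin{equation}\label{H}
v_i\mapsto c_{j+1}\cdots c_{i-1}v_i\quad(j<i),\qquad\quad v_i\mapsto(c_{i+1}\cdots c_j)^{-1}v_i\quad(j>i).
\end{equation}

Lift each $c_i$ to the homeomorphism of the universal cover of $\partial\Hy$ that has a fixed point. The product of the lifts is an integer translation, and this integer is the relative Euler class $e.$ We normalize its sign so that oriented hyperbolic structures have $e=n-2.$ The definition still makes sense when some vectors are zero, and it is continuous in the vectors.

Fix the signs $\epsilon_i$ and the integer $e.$ Let $\bR\subset(\R^2)^n$ be the closed set of tuples with $c_1\cdots c_n=1$ and Euler class $e,$ zero vectors being allowed. Let $\cR\subset\bR$ be the open set where no vector is zero and the vectors are not all parallel. The quotient $\cM$ of $\cR$ by $SL(2,\R)$ and by the sign changes $v_i\mapsto-v_i$ is the part of $\cM(\Sigma)$ with the given invariants. A subset of $\bR$ is \emph{invariant} if it is preserved by these operations and by $Mod(\Sigma).$

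Each non-zero vector contributes a plane to the image of the differential of $c_1\cdots c_n.$ If the vectors are not all parallel, then these planes do not all coincide. Near such a point, $\bR$ is therefore a manifold of dimension $2n-3,$ in which the vanishing of a given vector has codimension $2.$ The manifold $\cM$ carries the Goldman symplectic form \cite{G84,GHJW}, with volume $\mu.$

\subsection{Arcs and flows}

Any two paths of a system form an arc, and every arc is formed by the first two paths of some system. If these have vectors $v,v'$ and signs $\epsilon,\epsilon',$ the \emph{$\lambda$-length} of the arc is $\lambda=\epsilon\det(v,v'),$ defined up to sign. The arc \emph{vanishes} if $\lambda=0.$ The curve surrounding the arc has holonomy $A=cc',$ and
\begin{equation}\label{A}
Av=(1-\epsilon\epsilon'\lambda^2)v-\epsilon\epsilon'\lambda v',\qquad Av'=\lambda v+v',\qquad\tr A=2-\epsilon\epsilon'\lambda^2.
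\end{equation}
Two punctures of the same sign are \emph{partners}. For an arc between partners, $A$ is elliptic exactly when $0<|\lambda|<2.$

Let $\alpha$ be a simple closed curve with holonomy $A=c_1\cdots c_k.$ The Dehn twist $T_\alpha$ applies $A$ to $v_1,\dots,v_k$ and fixes the other vectors. The Hamiltonian flow of $\tr A$ applies to the same vectors the one-parameter group generated by the traceless part of $A$ \cite{G86,GHJW}. This is the \emph{twist flow}. It joins a point to its image under $T_\alpha,$ so $Mod(\Sigma)$ preserves each component of $\cM.$ If $A$ is elliptic, the orbits of the flow are circles, which $T_\alpha$ rotates by the rotation angle of $A.$

By (\ref{A}), the $\lambda$-length of an arc between partners has, up to a constant factor, the Hamiltonian vector field
\begin{equation}\label{flow}
\dot v=-\tfrac\lambda2v-v',\qquad\dot v'=v+\tfrac\lambda2v'.
\end{equation}
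For $\lambda\neq0$ this is a reparametrized twist flow. The formula extends continuously to $\lambda=0$ and to $\bR.$

Call two points of $\cR$ \emph{equivalent} if they are related by a finite sequence of the following operations:
\begin{itemize}
\item conjugations, sign changes and mapping classes;
\item twist flows along curves with elliptic holonomy;
\item segments of the flows (\ref{flow}) that have $|\lambda|<2$ and stay in $\cR.$
\end{itemize}
A union of equivalence classes is \emph{saturated}. The closure in $\cR$ of a saturated set is saturated. A class is \emph{good} if at one of its points the cotangent space of $\cM$ is spanned by the differentials $d\lambda$ of arcs between partners with $|\lambda|<2.$ At such a point the fields (\ref{flow}) span the tangent space, so a good class is open.

\begin{lemma}\label{full}
The points at which a given arc vanishes form a hypersurface of $\cR.$ Almost every point of $\cM$ is regular.
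\end{lemma}

\begin{proof}
Suppose that $v$ and $v'$ are parallel. Some other vector $v''$ is not parallel to them, and we may assume that the system begins with $v,v',v''.$ By (\ref{A}), the twist flow along $c'c''$ moves $v'$ off the line of $v$ at non-zero speed. Hence $d\lambda\neq0.$

If $\alpha$ has elliptic holonomy, then the vectors on either side of $\alpha$ are not all parallel. The twist vector field of $\alpha$ is then non-zero in $\cM,$ so the rotation angle has non-zero differential. Thus the non-regular points lie in countably many hypersurfaces.
\end{proof}

\begin{lemma}\label{sat}
The closure in $\cR$ of the invariant set generated by a regular point is saturated. An invariant Radon measure on $\cM$ carried by regular points is preserved by the flows that define the equivalence.
\end{lemma}

\begin{proof}
At a regular point no arc vanishes, and $T_\alpha$ is an irrational rotation of the twist circle whenever $\alpha$ is elliptic. So an orbit closure contains all twist circles through its regular points, and the first claim follows by continuity. For the second, disintegrate the measure along the circles and use the unique ergodicity of irrational rotations.
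\end{proof}

\section{Shortest systems}\label{S3}

Let $o\in\Hy$ be the point fixed by $SO(2).$ For $p=g(o)$ put $|v|_p=|g^{-1}v|,$ where $|\cdot|$ is the Euclidean norm. The function $p\mapsto\log|v|_p^2$ is a Busemann function centered at $[v].$ In $\Hy/\langle\tau_v\rangle,$ the horocycle through $p$ has length $|v|_p^2.$

\begin{proposition}\label{polygon}
Let $Z\subset\bR$ be a non-empty closed invariant set, no point of which has a vanishing arc or an elliptic simple closed curve. Assign a weight $K_i>0$ to each puncture.
\begin{enumerate}[(1)]
\item The sum $\sum K_i|v_i|$ attains its minimum over all points of $Z$ and all systems.
\item All punctures have the same sign.
\item If this sign is positive, a minimizer is the holonomy of a complete oriented hyperbolic metric of finite area on $\Sigma.$ The metric is smooth except at the base point $x,$ where the angle is $2\pi(k+1)$ with $k=n-2-e\geqslant0.$ The point $x$ develops to $o,$ and the $i$-th path of the system is a geodesic ray in a cusp region bounded by a geodesic loop at $x.$
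\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) holds because $Z$ is closed and there are finitely many systems up to $Mod(\Sigma)$ and change of base point. Fix a minimizer and put
$$o_i=c_1\cdots c_i(o),\qquad w_i=c_1\cdots c_{i-1}v_i,\qquad\xi_i=[w_i],\qquad b_i(p)=\log|w_i|_p^2.$$
The rays from $o_{i-1}$ and from $o_i$ to $\xi_i$ will be called \emph{sides}. They form a closed polygon $o_0\xi_1o_1\xi_2\cdots o_n,$ which is the developed boundary of $\Sigma$ cut along the system.

We have $b_i(o_{i-1})=b_i(o_i)=\log|v_i|^2.$ Moreover, $|w_i|_{o_j}$ is the norm of the vector that replaces $v_i$ in (\ref{H}). Minimality therefore gives
\begin{equation}\label{empty}
b_i(o_j)\geqslant b_i(o_i)\quad\text{for all }i,j.
\end{equation}
The $\xi_i$ are distinct, since for $i<j$ the number $\det(w_i,w_j)=\det(v_i,c_{i+1}\cdots c_{j-1}v_j)$ is, up to sign, the $\lambda$-length of an arc.

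\smallskip
\emph{Step I: two sides can meet only at a common initial point.} The two sides ending at $\xi_i$ are disjoint. Suppose that sides $[p,\xi_i)$ and $[p',\xi_j)$ with $i\neq j$ meet at $z.$ Then
$$b_i(p')+b_j(p)\leqslant b_i(z)+d(z,p')+b_j(z)+d(z,p)=b_i(p)+b_j(p').$$
By (\ref{empty}) this is an equality. So $z$ lies on both $[p',\xi_i)$ and $[p',\xi_j),$ which forces $z=p'.$ In the same way $z=p.$

\smallskip
\emph{Step II: the points $o_0,\dots,o_{n-1}$ are distinct.} Otherwise, after a cyclic shift, $o_l=o_0$ for some $l$ with $2\leqslant l\leqslant n-2,$ and $o_0,\dots,o_{l-1}$ are distinct. The element $c_1\cdots c_l$ is the holonomy of a simple closed curve and fixes $o.$ It is not elliptic, so it is trivial.

By Step I, the sides ending at $\xi_1,\dots,\xi_l$ bound an embedded polygon. They are paired by isometries whose product is trivial, so the angles at the finite vertices add up to a positive multiple of $2\pi.$ Since $c_1\cdots c_l=1,$ each cyclic permutation of $v_1,\dots,v_l$ is realized by Hurwitz moves, and gives another minimizer. The corresponding $l$ polygons are translates of the first one, and their corners at $o$ together cover every direction.

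The side from $o$ to $[v_{l+1}]$ is the same for all these minimizers. For one of them it starts in the closed corner at $o.$ It must then meet a side of that polygon at a point other than $o,$ or end at one of its ideal vertices. Step I and the distinctness of the $\xi_i$ exclude both possibilities.

\smallskip
By Steps I and II the whole polygon is embedded. Near $\xi_i$ its interior is the sector between the two sides ending there. Gluing the sides gives a complete hyperbolic metric on $\Sigma$ with the given holonomy, with cusps at the punctures, and with an angle $2\pi(k+1)$ at $x$ for some integer $k\geqslant0.$ Its developing map either preserves orientation everywhere or reverses it everywhere, which proves (2). In the first case the area is $2\pi e$ (see \cite[Section 2]{Y}), and Gauss--Bonnet gives $k=n-2-e.$

Finally, by (\ref{empty}) and Step I, no side meets the interior of the triangle $o_{i-1}\xi_io_i.$ This triangle glues up to the required cusp region.
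\end{proof}

\section{Punctures of one sign}\label{S4}

The goal of this section is the following.

\begin{proposition}\label{positive}
Let $\rho$ be a type-preserving representation of $\pi_1(\Sigma_{0,n}),$ $n\geqslant3,$ with all punctures positive. If $\rho$ has no vanishing arc and no elliptic simple closed curve, then $e(\rho)=n-2.$
\end{proposition}

A \emph{branched surface} will mean a metric as in Proposition \ref{polygon}(3). Loops around punctures count as essential.

\subsection{A small cusp next to a thick part}

\begin{lemma}\label{thick}
Let $S_m$ be a sequence of branched surfaces. Let $q_m\in S_m$ be the center of a smooth embedded disc whose radius does not depend on $m,$ and let $a_m$ be an embedded path from $q_m$ to a puncture $y.$ Assume the following.
\begin{enumerate}[(i)]
\item The vector of $y$ determined by $a_m$ has norm tending to $0$ at the developed image of $q_m.$
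\item For each $\eta>0$ there is an $L$ such that, for large $m,$ every point of $a_m$ beyond length $L$ lies on an essential loop shorter than $\eta.$
\end{enumerate}
Then for some $m$ the holonomy of $S_m$ has an elliptic simple closed curve.
\end{lemma}

\begin{proof}
Assume that there is no such curve. We pass to subsequences freely.

Let $X_m$ be the Riemann surface underlying $S_m,$ and let $f_m$ be the holomorphic developing map, normalized by $f_m(q_m)=o.$ By the Schwarz lemma, $f_m$ is $1$-Lipschitz for the complete smooth hyperbolic metric of $X_m.$ That metric therefore has injectivity radius bounded below at $q_m,$ and $(X_m,q_m)$ converges to a punctured sphere $W.$ Choose a compact core $W_0$ of $W$ containing the base point, and regard it as a subsurface of $X_m.$

The maps $f_m$ converge to a holomorphic map $f:\widetilde W\to\Hy,$ equivariant for the limit of the holonomies on $W_0.$ The Schwarz lemma, applied to the inverse of $f_m$ on a fixed disc about $o,$ shows that $f$ is not constant.

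The peripheral holonomies of $W$ have translation length zero and are not elliptic, so each is trivial or parabolic. The parabolic ones are positive because $f$ is holomorphic. They are not all trivial, since $W$ carries no non-constant bounded holomorphic function. As their product is $1,$ the non-trivial ones do not share a fixed point.

Since $f$ is not constant, essential loops of $S_m$ through points of $W_0$ have length bounded below. By (ii), the path $a_m$ leaves $W_0$ for the last time after a bounded length. Take a regular neighborhood of the union of $W_0,$ the rest of $a_m$ and a small horocycle around $y.$ This planar surface has a system of generators consisting of a loop around $y,$ whose vector tends to $0,$ and of loops whose holonomies converge to the peripheral holonomies of $W.$ After a bounded number of Hurwitz moves, three consecutive generators $\beta,\tau_v,\gamma$ satisfy
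$$v\to0,\qquad\beta\to\tau_b,\qquad\gamma\to\tau_g,\qquad\det(b,g)\neq0.$$
The limit of $[v]$ differs from $[g]$ or from $[b].$ The two cases are symmetric, and we assume the first.

The element $A=\tau_v\gamma$ is the holonomy of a simple closed curve, so it is not elliptic, and $A\to\tau_g.$ Twisting along this curve shows that $\beta\tau_{A^jv}$ is the holonomy of a simple closed curve for every $j.$ Its trace is
$$\tr\beta+\det(A^jv,\beta A^jv),\qquad\text{where }\tr\beta\to2.$$

Fix a narrow cone around $\pm g,$ and then a large $j_0.$ For large $m$ the direction of $A^{j_0}v$ lies in the cone, and $A$ moves it towards the fixed points of $A,$ which are close to $[g].$ Hence $A^jv$ stays in the cone for $j\geqslant j_0,$ and its norm tends to infinity with $j.$ For $u$ in the cone, $|Au|/|u|$ is close to $1,$ and $\det(u,\beta u)/|u|^2$ is close to the negative constant $-\det(b,g)^2/|g|^2.$ Since $A^{j_0}v\to0$ as $m\to\infty,$ some $j$ gives $\det(A^jv,\beta A^jv)\in(-3,-1).$ The corresponding curve is elliptic, a contradiction.
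\end{proof}

\subsection{A proof of Proposition \ref{positive}}

By (\ref{A}), every arc of $\rho$ has $|\lambda|\geqslant2.$ Let $Z\subset\bR$ be the closed invariant set generated by $\rho.$ On $Z$ every arc still has $|\lambda|\geqslant2,$ and no simple closed curve is elliptic. So Proposition \ref{polygon} applies. We assume that $k=n-2-e\geqslant1$ and look for a contradiction.

Fix a puncture $y.$ Let $\Lambda$ be the infimum of
\begin{equation}\label{star}
\sum_{z\neq y}|\det(v_y,v_z)|
\end{equation}
over the points of $Z$ and the systems that begin with $y.$ Give $y$ the weight $m$ and the other punctures the weight $1,$ and let $S_m$ be the branched surface of a minimizer.

Take a system that nearly realizes $\Lambda,$ and conjugate it by a matrix that contracts $v_y.$ This shows that the minimum of $m|v_y|+\sum|v_z|$ is at most $(2+o(1))\sqrt{m\Lambda}.$ On the other hand $|v_y||v_z|\geqslant|\det(v_y,v_z)|.$ By the inequality of arithmetic and geometric means, the minimizers satisfy
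\begin{equation}\label{deep}
|v_y|\to0\qquad\text{and}\qquad|v_y|\sum_{z\neq y}|v_z|\to\Lambda.
\end{equation}
Thus the branch point $x$ goes deep into the cusp $y.$ Again we pass to subsequences freely.

Suppose that some point $q_m$ at bounded distance from $x$ is the center of a smooth embedded disc of fixed radius. Join $q_m$ to the cusp region of $y$ by a shortest path, and continue into the cusp. By (\ref{deep}) the hypotheses of Lemma \ref{thick} hold, which is a contradiction.

We can therefore choose $\delta_m\to0,$ with $|v_y|^2=o(\delta_m),$ so that every point at distance $\delta_m$ from $x$ lies on an essential loop of length $o(\delta_m).$ The metric is smooth within distance $\delta_m$ of such a point. By the Margulis lemma the point lies on a \emph{neck}: an embedded closed curve of length $o(\delta_m)$ that develops onto a horocycle or onto a curve equidistant from a geodesic. Two necks are equal or disjoint. Each neck separates the sphere, and the side that does not contain $x$ is a smooth hyperbolic disc with cusps.

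Let $P_1,\dots,P_r$ be the maximal such discs, with $P_1$ a neighborhood of the cusp $y.$ Their complement $Q$ lies within distance $2\delta_m$ of $x.$ The area of $Q$ and the total curvature of its boundary tend to $0,$ so Gauss--Bonnet gives $r=k+2\geqslant3.$

Short disjoint paths from $x$ to the necks determine holonomies $u_1,\dots,u_r$ with $u_1\cdots u_r=1.$ Each $u_j$ is hyperbolic or parabolic and moves $o$ by $o(1),$ so it tends to the identity. We have $u_1=\tau_v$ with $|v|=(1+o(1))|v_y|.$ Put $\xi=[v].$ There are three cases.

\smallskip
\emph{Case 1: some $u_j$ does not fix $\xi.$} Call \emph{forward} the direction in which positive parabolic elements move points of $\partial\Hy.$ Apply $u_r,u_{r-1},\dots,u_2$ to $\xi$ in turn. The steps are small, they are not all zero, and they return to $\xi.$ So for some $j\geqslant2,$ with $h=u_{j+1}\cdots u_r,$ the element $u_j$ moves $h\xi$ backward.

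The points that $u_j$ moves backward lie on the side of the developed neck that is occupied by $P_j.$ Fix a constant $\mu_0>0$ smaller than the Margulis constant. Then $P_j$ contains a collar of its boundary, isometric to part of $\Hy/\langle u_j\rangle,$ that reaches on this side the curve along which $u_j$ has displacement $\mu_0.$ The displacement of $u_j$ at $h(o)$ tends to $0,$ so the ray from $h(o)$ to $h\xi$ crosses this curve. Let $q_m\in P_j$ correspond to the crossing point. It is the center of a smooth embedded disc of fixed radius, and the norm of $hv$ there is at most $|v|.$

Hurwitz moves make $u_j$ and $hu_1h^{-1}$ consecutive generators of $\pi_1(Q).$ There is thus an embedded path from $q_m$ to $y$ along which the vector of $y$ is $hv.$ It goes straight down the collar, winds near the neck as often as necessary, and then crosses $Q$ into $P_1.$ This contradicts Lemma \ref{thick}.

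\smallskip
\emph{Case 2: all $u_j$ fix $\xi,$ and some $u_j$ is hyperbolic.} Take an arc from $y$ into $P_j,$ with vectors $v$ and $w.$ Twisting it along $\partial P_j$ gives arcs of $\lambda$-length $\det(v,u_j^Nw),$ $N\in\mathbb Z.$ As $v$ is an eigenvector of $u_j,$ these numbers accumulate at $0.$ This contradicts $|\lambda|\geqslant2.$

\smallskip
\emph{Case 3: all $u_j$ are parabolic and fix $\xi.$} For $j\geqslant2$ the disc $P_j$ is not a cusp neighborhood, since no arc vanishes. Hence $P_j$ extends to a complete hyperbolic sphere $\widehat P_j$ with one additional cusp, centered at $\xi.$ Take coordinates in which $v=(1,0)$ and $\xi=\infty.$ The additional cusps have translation lengths $t_j>0,$ and $t_2+\dots+t_r=1.$

In each $\widehat P_j$ choose shortest geodesics from the additional cusp to the other cusps. They are disjoint, and they cut $\widehat P_j$ into a convex ideal polygon. Together they define a system $c_1=u_1,c_2,\dots,c_n$ of $\Sigma$ in which $c_2,\dots,c_n$ fall into consecutive blocks with products $u_2,\dots,u_r.$ Every path from $x$ to a cusp $z$ of $P_j$ crosses $\partial P_j,$ and $\partial P_j$ develops onto a horocycle centered at $\xi$ that passes within $o(1)$ of $o.$ So in the new system the arc from $y$ to $z$ has $|\lambda|\leqslant(1+o(1))|v_y||v_z|.$ By (\ref{deep}), the sum (\ref{star}) for this system is $\Lambda+o(1).$ We shall decrease it by a definite amount.

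Let $v_2,\dots,v_n$ be the vectors of the new system. Put $A_1=v,$ $A_i=c_2\cdots c_iv$ and $w_i=c_2\cdots c_{i-1}v_i.$ Write $\lambda(\cdot,\cdot)$ for $|\det(\cdot,\cdot)|.$ The term of (\ref{star}) that belongs to $v_i$ is $\lambda(A_{i-1},w_i)=\lambda(A_i,w_i).$ By (\ref{H}), this term can be replaced by any $\lambda(A_j,w_i)$ without changing the other terms.

Let $c_2,\dots,c_l$ be the first block. The points $A_1,w_2,A_2,\dots,w_l,A_l$ are the vertices of a lift $\Pi$ of the ideal polygon of $\widehat P_2,$ with $[A_1]=[A_l]=\infty.$ The Hurwitz moves
$$(c_2,c_3,\dots,c_l)\mapsto(c_3,\dots,c_l,u_2^{-1}c_2u_2)$$
preserve the sum (\ref{star}) and the vector $w'=w_{l+1},$ and they replace $\Pi$ by the adjacent lift with a vertex at $\infty.$ Using these moves and their inverses, we may assume that $[w']$ lies in the closed interval between the two vertical sides of $\Pi.$

The point $[w']$ is not a vertex of $\Pi,$ because no arc vanishes. So the vertical geodesic over $[w']$ crosses a side of $\Pi$ with ends $A=A_i$ and $w=w_j,$ where $[A]\neq\infty.$ The Ptolemy relation reads
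$$\lambda(v,w')\,\lambda(A,w)=\lambda(A,w')\,\lambda(v,w)+\lambda(v,A)\,\lambda(w,w').$$
Here $\lambda(w,w')\geqslant2.$ Also $\lambda(v,A)\geqslant1/t_2>1,$ by Shimizu's lemma \cite{Sh} in the Fuchsian group of $\widehat P_2.$ The two factors on the left are terms of (\ref{star}), so they lie in $[2,\Lambda+1].$ It follows that one of the ratios
$$\lambda(A,w')/\lambda(v,w')\qquad\text{and}\qquad\lambda(v,w)/\lambda(A,w)$$
is at most $\sqrt{1-2/(\Lambda+1)^2}.$ The corresponding replacement decreases (\ref{star}) by an amount independent of $m.$ For large $m$ this contradicts the definition of $\Lambda.$ \qed

\section{Dynamics near a vanishing arc}\label{S5}

From now on $n\geqslant5.$

\begin{lemma}\label{span}
Let $x_0\in\bR$ have a zero vector at a puncture that has a partner. Then every point of $\cR$ near $x_0$ lies in a good class.
\end{lemma}

\begin{proof}
Take a system $v,v',v_3,\dots,v_n$ in which $v$ is the vector that vanishes at $x_0$ and $v'$ belongs to a partner. For $3\leqslant i<j\leqslant n$ put
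$$\lambda_0=\det(v',v),\qquad\lambda_i=\det(v',c_iv),\qquad\lambda_{ij}=\det(v',c_ic_jv).$$
Shift $v$ cyclically to the last position and move it back by Hurwitz moves. This shows that these are, up to sign, $\lambda$-lengths of arcs between the two partners. For each $i\geqslant3$ choose also a system that begins with $v,c_i^{-1}v',$ and form the same functions for it. All these finitely many functions vanish at $x_0,$ so they have absolute value less than $1$ near $x_0.$

Consider a point of $\cR$ near $x_0.$ If $\lambda_0=0,$ some $v_i$ is not parallel to $v,$ and then $\det(c_i^{-1}v',v)\neq0.$ After changing to the corresponding system we may assume that $\lambda_0\neq0.$ The curve around $v$ and $v'$ is then elliptic. After a small twist along it, no $v_i$ is parallel to $v$ or to $v',$ and the functions above still have absolute value less than $2.$ We show that their differentials span the cotangent space at this point.

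Put $p_i=\det(v_i,v)$ and $q_i=\det(v',v_i).$ These numbers are non-zero. Expanding, and using $\lambda_0\det(v_i,v_j)=p_iq_j-p_jq_i,$ we find
$$\lambda_i-\lambda_0=\epsilon_ip_iq_i,\qquad\lambda_0(\lambda_{ij}-\lambda_i-\lambda_j+\lambda_0)=\epsilon_i\epsilon_j\big((p_iq_i)(p_jq_j)-(p_jq_i)^2\big).$$
Consider a tangent vector that annihilates all $d\lambda_0,$ $d\lambda_i$ and $d\lambda_{ij}.$ It annihilates $d(p_iq_i)$ and $d(p_jq_i)$ for $i<j.$ So there is a number $t$ with $d\log p_i=t=-d\log q_i$ for all $i.$

Modulo conjugation we may assume that $v$ and $v'$ are stationary. Then every $v_i$ moves by $tD,$ for one traceless matrix $D\neq0$ with eigenvectors $v$ and $v'.$ The product $c_3\cdots c_n=(cc')^{-1}$ is stationary, so $tD$ commutes with $cc'.$ By (\ref{A}), $v$ is not an eigenvector of $cc'.$ Hence $t=0.$
\end{proof}

\begin{lemma}\label{partner}
A point of $\cR$ lies in a good class if it has a vanishing arc between partners, or an elliptic simple closed curve that separates two partners.
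\end{lemma}

\begin{proof}
In the first case $v$ and $v'$ are parallel, and the flow (\ref{flow}) rotates the pair $(v,v')$ until one of the two vectors vanishes. Shortly before that time Lemma \ref{span} applies. In the second case, twist along the curve until the vectors of the two partners are parallel. This reduces us to the first case.
\end{proof}

\begin{lemma}\label{zero}
Suppose that the signs and the Euler class do not satisfy (\ref{exc}). If $x_0\in\bR$ has a zero vector, then every point of $\cR$ near $x_0$ lies in a good class.
\end{lemma}

\begin{proof}
By Lemma \ref{span} and symmetry, we may assume that $p_-=1$ and that only the vector of the negative puncture is zero. Filling in this puncture, we regard $x_0$ as a type-preserving representation of $\pi_1(\Sigma_{0,n-1})$ with positive punctures. Its Euler class is $e,$ and $e\neq p_+-2.$ By Proposition \ref{positive}, it has an elliptic simple closed curve or a vanishing arc.

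Every nearby point of $\cR$ therefore has an elliptic curve with positive punctures on both sides, or an arc between positive punctures with $|\lambda|<2.$ If such an arc does not vanish, then the curve around it is elliptic and separates its ends from a third positive puncture. In all cases Lemma \ref{partner} applies.
\end{proof}

\begin{lemma}\label{wall}
Let an arc $a$ vanish at $x_0\in\bR.$ There is a point $x_1\in\bR$ with a zero vector and with the following property. For each neighborhood $O$ of $x_1,$ every point of $\cR$ that is close enough to $x_0,$ and at which $a$ does not vanish, is equivalent to a point of $O.$

If $x_0\in\cR,$ the ends of $a$ have opposite signs, and their vectors satisfy $v\neq\pm v',$ then $x_1$ has exactly one zero vector and its vectors are not all parallel.
\end{lemma}

\begin{proof}
If the ends of $a$ are partners, follow the flow (\ref{flow}) from $x_0$ until a vector vanishes, and let $x_1$ be that point. Nearby trajectories with $\lambda\neq0$ stay in $\cR,$ and the claim follows by continuity.

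Suppose that the signs are opposite. By (\ref{A}), the Dehn twist around $a$ preserves $\lambda$ and acts on the pair $(v,v')$ by the matrix $\left[\begin{smallmatrix}1+\lambda^2&\lambda\\ \lambda&1\end{smallmatrix}\right].$ As $\lambda\to0$ and $j\lambda\to s,$ the $j$-th power of this matrix tends to
$$B_s=\begin{bmatrix}\cosh s&\sinh s\\ \sinh s&\cosh s\end{bmatrix}.$$
At $x_0$ the vectors $v$ and $v'$ are parallel. If $v\neq\pm v',$ then for some $s$ exactly one of the two vectors in $B_s(v,v')$ is zero, and the other spans the same line as before. If $v=\pm v',$ then both vectors tend to zero as $s\to\mp\infty.$ Let $x_1$ be the resulting point. Given $O,$ choose $s$ so that $B_s$ takes $x_0$ into $O,$ and apply the $j$-th power of the Dehn twist, where $j$ is an integer nearest to $s/\lambda.$
\end{proof}

\section{Orbits and invariant measures}\label{S6}

Fix a non-exceptional component of $\cM,$ and let $C\subset\cR$ be its preimage.

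\begin{lemma}\label{reach}
Let $Z\subset C$ be non-empty, closed in $C$ and saturated. Then some arc vanishes at some point of the closure $\overline Z$ of $Z$ in $\bR.$
\end{lemma}

\begin{proof}
Suppose not. Then $\overline Z\subset\cR,$ so $\overline Z=Z.$ No point of $Z$ has an elliptic simple closed curve, because twisting along such a curve would make an arc across it vanish. By Proposition \ref{polygon} all punctures have the same sign. By Proposition \ref{positive} or its mirror image, the component is exceptional. This is a contradiction.
\end{proof}

\begin{proposition}\label{one}
There is exactly one good class in $C.$ It is dense, and it contains every regular point.
\end{proposition}

\begin{proof}
Lemmas \ref{zero} and \ref{wall} together give the following statement.
\begin{quote}
$(*)$ If an arc $a$ vanishes at $x_0\in\bR,$ then every point of $\cR$ near $x_0$ at which $a$ does not vanish lies in a good class.
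\end{quote}

Let $\rho\in C$ be regular, and let $Z$ be the closure in $C$ of the invariant set that it generates. By Lemmas \ref{sat} and \ref{reach}, this invariant set accumulates at a point of $\bR$ where some arc vanishes. No arc vanishes at a regular point, so by $(*)$ the class of $\rho$ is good. In particular good classes exist, by Lemma \ref{full}.

Let $W$ be a good class, let $\overline W$ be its closure in $C,$ and let $Z$ be the boundary of $\overline W$ in $C.$ It remains to show that $Z$ is empty. For then $\overline W=C,$ and $W$ meets every other open class, so it is the only one.

Suppose that $Z\neq\emptyset.$ It is closed and saturated, and it is disjoint from all good classes because these are open. By Lemma \ref{reach} and $(*),$ there are an arc $a$ and an open set $U\subset C$ such that $Z\cap U$ is non-empty and $a$ vanishes on all of $Z\cap U.$ By Lemma \ref{partner}, the ends of $a$ have opposite signs.

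Let $D\subset\cR$ be the set where the vectors at the ends of $a$ satisfy $v=\pm v'.$ On $D$ the holonomies of the other $n-2$ punctures have trivial product. Such $(n-2)$-tuples of vectors form a set of dimension at most $2n-7$ where they are not all parallel, and at most $n-2$ where they are. Since $n\geqslant5,$
$$\dim D\leqslant2+\max(2n-7,\,n-2)=2n-5=\dim\cR-2.$$
So the semi-algebraic set $D$ does not disconnect any ball. But $Z$ disconnects every ball centered on it, since such a ball meets both $W$ and the complement of $\overline W.$ We can therefore choose a point $z\in(Z\cap U)\setminus D.$

Apply Lemma \ref{wall} with $x_0=z.$ Near the resulting point $x_1,$ the set $\bR$ is a manifold, and the complement of $\cR$ is a submanifold of codimension $2.$ So $x_1$ has a neighborhood $O$ such that $O\cap\cR$ is connected. By Lemma \ref{zero} we may assume that $O\cap\cR$ is covered by good classes. These are open and disjoint, so $O\cap\cR$ lies in a single class $W'.$

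By Lemmas \ref{wall} and \ref{full}, $W'$ contains a dense subset of a neighborhood of $z.$ If $W'=W,$ then $z$ is an interior point of $\overline W.$ If $W'\neq W,$ then the open set $W$ misses this neighborhood, so $z\notin\overline W.$ Both conclusions contradict $z\in Z.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $W$ be the good class of Proposition \ref{one}. The orbit closure of a regular point is saturated by Lemma \ref{sat}. It therefore contains $W,$ which is dense. This proves (1).

For (2), let $\nu$ be an invariant Radon measure carried by the regular points, and hence by the image of $W$ in $\cM.$ By Lemma \ref{sat}, the flows that define the equivalence preserve both $\nu$ and $\mu.$ At some point of $W$ the vector fields (\ref{flow}) with $|\lambda|<2$ span the tangent space. Near that point the distribution $\nu/\mu$ is annihilated by a spanning family of vector fields, so $\nu=c\mu$ there for a constant $c.$ Any two points of $W$ are related by a local diffeomorphism that preserves $\nu$ and $\mu.$ Hence $\nu=c\mu$ on the image of $W.$ Its complement is null for $\nu$ by hypothesis, and for $\mu$ by Lemma \ref{full}.
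\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $E$ be an invariant measurable subset of the component. By Lemma \ref{full}, the restriction of $\mu$ to $E$ is an invariant Radon measure carried by the regular points. By Theorem \ref{main2}(2) it is a multiple of $\mu.$ So $E$ is null or has full measure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the definition of a good class, the set of points that have an arc between partners with $|\lambda|<2$ is non-empty. It is open and invariant, so by Theorem \ref{main2}(1) it contains every regular point. At a regular point $\lambda\neq0,$ and by (\ref{A}) the curve around the arc is elliptic.
\end{proof}

\end{document}
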